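# Source algebras and splendid equivalences for all Mackey functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linckelmann described the cohomological Mackey functors of a block in terms of its source algebra, and left open whether the same can be done for all Mackey functors. We give such a description. We also prove that splendid Morita and Rickard equivalences lift to blocks of Mackey algebras. Hence Bouc's question on derived equivalences of Mackey algebras has a positive answer whenever the splendid form of Broué's conjecture holds. In contrast with the cohomological case, equivalent blocks of Mackey functors need not come from splendidly Morita equivalent blocks.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring with maximal ideal $\mathfrak m$ and residue field $k$ of characteristic $p$. We allow $\mathcal O=k$. Groups are finite and equivalences are $\mathcal O$-linear. A block idempotent of $\mathcal OG$ and its image in $kG$ have the same name.

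The Mackey functors for $G$ over $\mathcal O$ that are projective relative to $p$-subgroups are the modules over the *$p$-local Mackey algebra*. By Thévenaz and Webb [TW, §§9, 10, 17], their category is a product of blocks $\mathrm{Mack}(G,b)$, indexed by the blocks $b$ of $\mathcal OG$. Every other block of Mackey functors for $G$ is equivalent to such a category for a subquotient of $G$. Let $\mathrm{coMack}(G,b)$ be the full subcategory of cohomological functors, and $\mathrm{Mack}_0(G,b)$ that of functors vanishing at the trivial subgroup.

Let $c$ be a block of $\mathcal OH$. We call a Morita equivalence, Rickard equivalence, or stable equivalence of Morita type between $kGb$ and $kHc$ *splendid* if the bimodules involved are $p$-permutation $k[G\times H]$-modules, projective on each side. This includes the usual narrower definitions. A splendid equivalence over $\mathcal O$ reduces to one over $k$.

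### Previous results

Let $\hat A$ be a source algebra of $\mathcal OGb$, with defect group $P$. Linckelmann [L1, Theorem 1.1] proved that $\mathrm{coMack}(G,b)$ is the category of right modules over
$$E=\mathrm{End}_{\hat A}\Big(\bigoplus_{Q\le P}\hat A\otimes_{\mathcal OQ}\mathcal O\Big).$$
Rognerud [R1] proved that splendid Morita and Rickard equivalences induce equivalences and derived equivalences of the categories $\mathrm{coMack}$. Two-sided complexes and a stable version are given in [L1]. Linckelmann and Rognerud [LR] proved that an equivalence of the categories $\mathrm{coMack}$ yields a Morita equivalence preserving $p$-permutation modules, which is splendid if $\operatorname{char}\mathcal O=0$.

Much less was known about $\mathrm{Mack}(G,b)$. Whether it can be described in terms of the source algebra is left open in [L1, Remark 1.7]. Bouc asked whether, for $P$ abelian, it is derived equivalent to the category attached to the Brauer correspondent of $b$ [R2, Question 1.1]. Rognerud [R2] proved this for principal blocks of $p$-nilpotent groups and for $|P|=p$, and noted that the cohomological methods do not apply. I know of no further cases in the literature.

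### New results

Write $\mathcal S(\Gamma)$ for the idempotent completion of the $\mathcal O$-linear category of spans of finite $\Gamma$-sets. A span $X\xleftarrow{s}Z\xrightarrow{t}Y$ *linearises* to the map $kX\to kY$, $x\mapsto\sum_{s(z)=x}t(z)$.

Let $A=ikGi$ be a source algebra of $kGb$. Let $\Omega$ be a basis of $A$ stable under left and right multiplication by $P$. A *Burnside multiplication* on $\Omega$ is an associative morphism
$$m:\Omega\times_P\Omega\longrightarrow\Omega\qquad\text{in }\mathcal S(P\times P)$$
that linearises to the multiplication $A\otimes_{kP}A\to A$. Given $m$, put $N=\bigsqcup_{Q\le P}P/Q$ and
$$\widetilde E(A)=\mathrm{Hom}_{\mathcal S(P)}(N,\Omega\times_PN),\qquad 
\varphi\cdot\psi=(m\times_PN)\circ(\Omega\times_P\varphi)\circ\psi .$$

**Theorem A.**

1. *A Burnside multiplication exists, and is computed from the interior $P$-algebra $A$ alone by the recursion (5.3). It is unique up to an automorphism of $\Omega$ in $\mathcal S(P\times P)$ that linearises to the identity.*
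2. *The algebra $\widetilde E(A)$ is unital, and $\mathrm{Mack}(G,b)\simeq\mathrm{Mod}\text{-}\widetilde E(A)$.*
3. *Linckelmann's algebra $E$ is a quotient of $\widetilde E(A)$, and this equivalence restricts to $\mathrm{coMack}(G,b)\simeq\mathrm{Mod}\text{-}E$.*

Let $\mu_b$ be the endomorphism algebra of a finitely generated projective generator of $\mathrm{Mack}(G,b)$. Let $J_b$ be the ideal such that the cohomological functors are the $\mu_b/J_b$-modules.

**Theorem B.**

1. *A splendid Rickard equivalence between $kGb$ and $kHc$ induces a Rickard equivalence between $\mu_b$ and $\mu_c$. That is, there are bounded complexes of bimodules ${}_{\mu_c}T_{\mu_b}$ and ${}_{\mu_b}T'_{\mu_c}$, with terms finitely generated projective on each side, and homotopy equivalences of bimodule complexes*
$$T\otimes_{\mu_b}T'\simeq\mu_c,\qquad T'\otimes_{\mu_c}T\simeq\mu_b .$$
*In particular $\mathrm{Mack}(G,b)$ and $\mathrm{Mack}(H,c)$ are derived equivalent.*
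2. *We have $J_cT=TJ_b$ and $J_bT'=T'J_c$. Thus $T$ and $T'$ reduce to a Rickard equivalence between the cohomological quotients.*
3. *A splendid Morita equivalence induces $\mathrm{Mack}(G,b)\simeq\mathrm{Mack}(H,c)$.*
4. *A splendid stable equivalence of Morita type induces $\mathrm{Mack}_0(G,b)\simeq\mathrm{Mack}_0(H,c)$.*

**Corollary C.**

1. *Bouc's question has a positive answer for every block that is splendidly Rickard equivalent to its Brauer correspondent. For $k$ algebraically closed, this includes all blocks with cyclic or Klein four defect groups, and all blocks of symmetric groups with abelian defect groups.*
2. *Blocks of symmetric groups with isomorphic defect groups have derived equivalent categories of Mackey functors.*
3. *If $\operatorname{char}\mathcal O=0$ and $\mathrm{coMack}(G,b)\simeq\mathrm{coMack}(H,c)$, then $\mathrm{Mack}(G,b)\simeq\mathrm{Mack}(H,c)$.*

Rognerud [R2, §1.1] observed that a given equivalence of Mackey blocks need not respect the cohomological quotients. He nevertheless considered it probable that Mackey blocks are equivalent only when some equivalence of the group blocks respects $p$-permutation modules. For Morita equivalences this is false.

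**Theorem D.** *Let $p$ be odd, $k$ algebraically closed, and $\mathcal O$ the ring of Witt vectors of $k$. There are blocks $(G_1,b_1)$ and $(G_2,b_2)$ with defect group $C_{p^2}$ such that $\mathrm{Mack}(G_1,b_1)\simeq\mathrm{Mack}(G_2,b_2)$, but no Morita equivalence between the blocks preserves $p$-permutation modules. In particular, their categories of cohomological Mackey functors are not equivalent.*

The method is to regard spans of bisets as an infinitesimal thickening of permutation bimodules. The bicategory of such spans is due to Balmer and Dell'Ambrogio [BD]. The successive approximations are modelled on the lifting from $k$ to $\mathcal O$ of splendid complexes by Rickard [Ri] and of source algebras by Puig [Pu]. See also [Ra] for rigidity of separable algebras. Our thickening is not a change of coefficients, so we need a different reason for the obstructions to vanish. It comes from the compatibility of the thickening with composition of bisets.

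## 2. Spans as a thickening of permutation modules

### 2.1. One group

For finite $\Gamma$-sets $X,Y$, the module $\mathrm{Hom}_{\mathcal S(\Gamma)}(X,Y)$ is $\mathcal O$-free on the isomorphism classes of spans $X\leftarrow Z\to Y$ with $Z$ transitive. A general span is the sum of its orbits, and composition is by pullback. The Hom modules are finitely generated, so $\mathcal S(\Gamma)$ is a Krull–Schmidt category.

For $Q\le\Gamma$, the *mark* $\alpha^Q$ of a span $\alpha$ is the $Y^Q\times X^Q$ matrix whose $(y,x)$ entry counts the points of $Z^Q$ over $(x,y)$. Fixed points commute with pullbacks, so marks define additive functors
$$\pi^Q:\mathcal S(\Gamma)\to\mathcal O[N_\Gamma(Q)/Q]\text{-mod},\qquad X\mapsto\mathcal O[X^Q].$$
Linearisation is the functor $\pi=k\otimes_{\mathcal O}\pi^1$.

Call an object *$p$-local* if it is a summand of a $\Gamma$-set whose stabilisers are $p$-groups. Let $I$ be the ideal of morphisms killed by $\pi$ in the category of $p$-local objects. The correspondence of objects in the next lemma is due to Thévenaz and Webb [TW, §12].

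**Lemma 2.1.**

1. *The functors $\pi^1$ and $\pi$ are full.*
2. *On $p$-local objects, $I^r\subseteq\mathfrak m\,\mathrm{Hom}\subseteq I$ for some $r$. Thus the Hom modules are $I$-adically complete and separated.*
3. *On $p$-local objects, $\pi$ reflects isomorphisms, and idempotents lift along $\pi$. Every $p$-permutation $k\Gamma$-module is $\pi X$ for a $p$-local $X$, unique up to isomorphism. If $X$ is $p$-local and $\pi X$ is a summand of $\pi Y$, then $X$ is a summand of $Y$.*

*Proof.* (1) Over any coefficient ring, the orbits in $X\times Y$ give a basis of the homomorphisms between the permutation modules. Each orbit is a span.

(2) Let $X=\bigsqcup_Q\Gamma/Q$, where $Q$ runs over all $p$-subgroups. Every $p$-local object is a summand of a sum of copies of $X$, so it suffices to treat $\mathrm{End}(X)=\mathcal O\otimes_{\mathbb Z}B$, where $B$ is the ring of integral spans. Marks give a ring homomorphism
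$$B\longrightarrow\Pi=\prod_Q\mathrm{End}_{\mathbb Z}(\mathbb Z[X^Q]).$$
It is injective. Indeed, in a nonzero element choose an occurring span $\Gamma/Q\to X\times X$ with $|Q|$ maximal, and let $(x,y)$ be the image of the trivial coset. No other occurring span has a $Q$-fixed point over $(x,y)$, so that entry of the $Q$-mark is nonzero.

Let $B_0=\{\alpha\in B:\alpha^1=0\}$. For a $p$-subgroup $Q$ and $x,y\in X^Q$ we have $\alpha^Q_{yx}\equiv\alpha^1_{yx}\pmod p$. Hence $B_0\subseteq p\Pi$. If $p^a$ kills the $p$-power torsion of the finitely generated group $\Pi/B$, then
$$B_0^{\,a+1}\subseteq B\cap p^{a+1}\Pi\subseteq pB .$$
By the proof of (1), $k\otimes(B/B_0)=\mathrm{End}_{k\Gamma}(kX)$. So $I$ is generated by $B_0$ and $\mathfrak m$, and $r=a+1$ works.

(3) By (2), idempotents lift and endomorphisms in $1+I$ are invertible. With (1), this shows that isomorphisms and split injections out of $\pi X$ lift as asserted. Finally, $kY$ is a summand of $k[\Gamma/S\times Y]$ for a Sylow $p$-subgroup $S$. Lifting idempotents therefore produces every $p$-permutation module. ∎

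Mackey functors for $G$ are the $\mathcal O$-linear contravariant functors from $\mathcal S(G)$ to $\mathcal O$-modules. The functor represented by $X$ has value $\pi^1X$ at the trivial subgroup. Let $\mathcal B(b)$ be the category of $p$-local $X\in\mathcal S(G)$ such that $\pi X$ belongs to $b$. Its objects represent exactly the finitely generated projectives of $\mathrm{Mack}(G,b)$; see [TW, §§12, 17] or [R2, §3]. So there are no nonzero morphisms between the categories $\mathcal B(b)$ of different blocks, and
$$\mathrm{Mack}(G,b)\simeq\mathrm{Mod}\text{-}\mu_b,\qquad\mu_b=\mathrm{End}(N_b),\tag{2.1}$$
for any $N_b$ with $\mathrm{add}(N_b)=\mathcal B(b)$. By Yoshida's theorem [Y], the cohomological functors are those that factor through $\pi^1$. Thus $J_b$ is the kernel of $\pi^1$ on $\mu_b$.

### 2.2. Bisets

Let $\mathbf S(G,H)\subseteq\mathcal S(G\times H)$ be the full subcategory of summands of right-free $(G,H)$-bisets. The operation $U\odot V=U\times_HV$, applied to all three terms of a span, extends to a bilinear functor
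$$\odot:\mathbf S(G,H)\times\mathbf S(H,K)\to\mathbf S(G,K).$$
It is functorial because $H$ acts freely on $U\times V$, and taking orbits of free actions preserves pullbacks. This makes $\mathbf S$ a bicategory [BD, §4].

By the same freeness, the fibre of $Z\times_HZ'\to U\times_HV$ over $[u,v]$ is the product of the fibres over $u$ and $v$. Hence $\pi^1$ and $\pi$ turn $\odot$ into the tensor product of bimodules, on morphisms as well as on objects. We use $\odot$ for horizontal composition and juxtaposition for composition of morphisms.

We need four facts.

**(a)** *If $U$ and $V$ are $p$-local, so is $U\odot V$.* The stabiliser of $[u,v]$ is a quotient of the stabiliser of $(u,v)$ in $G\times H\times K$. The latter embeds in the product of the stabilisers of $u$ and $v$.

**(b)** *A $p$-permutation bimodule that is projective on the right (on both sides) is a summand of $kU$ for a $p$-local biset $U$ that is free on the right (on both sides).* An indecomposable summand with vertex $Q$ is a summand of $k[(G\times H)/Q]$ and has a trivial summand on restriction to $Q$. So projectivity on the right forces $Q\cap(1\times H)=1$, and likewise on the left.

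**(c)** *For $Q\le G$, the biset ${}_GG_Q$ is both left and right adjoint to ${}_QG_G$ in $\mathbf S$.* One adjunction has unit the inclusion $Q\to G$ and counit the multiplication $G\times_QG\to G$. Reversing all spans gives the other.

**(d)** *The identity biset $G$ has a $p$-local summand $1_b$ whose inclusion linearises to $kGb\subseteq kG$.* This follows from Lemma 2.1(3). Compare the explicit block idempotents of [Bo].

Define a bicategory $\mathbf B$ whose objects are the pairs $(G,b)$. The category $\mathbf B(b,c)$ consists of the $p$-local $U\in\mathbf S(G,H)$ such that $\pi U$ is a $kGb$-$kHc$-bimodule. Composition is $\odot$, and the units are the objects $1_b$. Indeed, the natural morphism
$$1_b\odot U\to G\odot U\cong U$$
is invertible by (a) and Lemma 2.1(3), and likewise on the right. The coherence axioms are inherited from $\mathbf S$. For $H=1$ we have $\mathbf B(b,1)=\mathcal B(b)$.

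Let $I$ again denote the kernel of $\pi$ in each category $\mathbf B(b,c)$. The functors $U\odot-$ and $-\odot V$ preserve $I$, hence also its powers. The interchange law gives
$$I^m\odot I^n\subseteq I^{m+n}.\tag{2.2}$$
By Lemma 2.1 and (b), $\pi$ identifies $\overline{\mathbf B}=\mathbf B/I$ with the bicategory of blocks over $k$ and right projective $p$-permutation bimodules.

## 3. Lifting invertible complexes

Bounded complexes over $\mathbf B$ or $\overline{\mathbf B}$ are composed by taking total complexes. A complex $C$ from $c$ to $b$ is *invertible* if there is a complex $D$ with homotopy equivalences $C\odot D\simeq1_b$ and $D\odot C\simeq1_c$. A *lift* of a complex over $\overline{\mathbf B}$ is a complex over $\mathbf B$ with the same terms whose differential reduces to the given one.

**Theorem 3.1.** *Every invertible complex $C$ over $\overline{\mathbf B}(b,c)$ has a lift $\widetilde C$, unique up to isomorphism. If $D$ is inverse to $C$, then $\widetilde D$ is inverse to $\widetilde C$.*

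*Proof.* **Step 1: the obstruction groups vanish.** For $n\ge0$ let $F_n$ be the complex
$$F_n^j=\bigoplus_i I^n(C^i,C^{i+j})/I^{n+1}(C^i,C^{i+j}),\qquad\partial f=df-(-1)^jfd,$$
where $d$ is the differential of $C$. We claim that
$$H^j(F_n)=0\quad\text{for all }j\neq0.\tag{3.1}$$

Let $\mathrm{gr}\,\mathbf B$ have the same objects and 1-morphisms as $\mathbf B$, and 2-morphisms $\bigoplus_{n\ge 0}I^n/I^{n+1}$. By (2.2) it is a bicategory with additive Hom categories and biadditive composition. It contains $\overline{\mathbf B}$ as its part of degree zero. The chain maps and homotopies that make $C$ invertible over $\overline{\mathbf B}$ therefore make it invertible over $\mathrm{gr}\,\mathbf B$. So
$$C\odot-:K^b(\mathrm{gr}\,\mathbf B(c,c))\longrightarrow K^b(\mathrm{gr}\,\mathbf B(b,c))$$
is an equivalence of homotopy categories, with quasi-inverse $D\odot-$. Computing morphisms in these categories gives
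$$\bigoplus_nH^j(F_n)=\mathrm{Hom}(C,C[j])\cong\mathrm{Hom}(1_c,1_c[j]).$$
The right side is zero for $j\ne0$, since $1_c$ is concentrated in one degree. This proves (3.1).

**Step 2: existence.** Lift the components of $d$ arbitrarily to a map $d_1$ of degree one. Then $d_1^2\in I$. Suppose that $d_n$ lifts $d$ and $d_n^2\in I^n$, where $n\geq1$. Since $d_n$ commutes with $d_n^2$, the class of $d_n^2$ is a 2-cocycle of $F_n$. By (3.1) there is $h\in I^n$ of degree one with
$$d_n^2\equiv d_nh+hd_n\pmod{I^{n+1}}.$$
Put $d_{n+1}=d_n-h$. As $h^2\in I^{2n}\subseteq I^{n+1}$, we get $d_{n+1}^2\in I^{n+1}$. By Lemma 2.1(2), the $d_n$ converge to a differential lifting $d$.

**Step 3: uniqueness.** Let $d',d''$ be differentials lifting $d$, with $f=d''-d'\in I^n$ and $n\geq1$. Then $d'f+fd'+f^2=0$, so $f$ defines a 1-cocycle of $F_n$. By (3.1), $f\equiv d'h-hd'$ modulo $I^{n+1}$ for some $h\in I^n$ of degree zero. Hence
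$$(1+h)\,d''\,(1+h)^{-1}\equiv d'\pmod{I^{n+1}}.$$
Repeat this for $n=1,2,\dots$. The product of the resulting automorphisms converges to an automorphism conjugating $d''$ to $d'$.

**Step 4: invertibility.** In a Krull–Schmidt category, a bounded complex is the sum of a minimal complex and of complexes $0\to U\xrightarrow{1}U\to0$. Moreover, homotopy equivalent minimal complexes are isomorphic. Hence $C\odot D\cong1_b\oplus K$, where $K$ is a sum of such two-term complexes. Clearly $K$ has a contractible lift $\widetilde K$.

Lift this isomorphism in each degree, and use it to transport the differential of $1_b\oplus\widetilde K$. The result is a lift of the invertible complex $C\odot D$, and so is $\widetilde C\odot\widetilde D$. Step 3, applied to $C\odot D$, gives
$$\widetilde C\odot\widetilde D\cong1_b\oplus\widetilde K\simeq1_b .$$
Symmetrically, $\widetilde D\odot\widetilde C\simeq1_c$. ∎

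## 4. Proofs of Theorem B and Corollary C

Choose $N_b,N_c$ as in (2.1). For $U\in\mathbf S(G,H)$ put
$$\mathsf T(U)=\mathrm{Hom}(N_b,\,U\odot N_c).$$
This is an additive functor to $\mu_c$-$\mu_b$-bimodules. We use the same notation for the other pairs of blocks. Then $\mathsf T(1_b)\cong\mu_b$ as bimodules.

**Lemma 4.1.** *Let $U\in\mathbf B(b,c)$ and $V\in\mathbf B(c,b)$.*

1. *There is a bimodule isomorphism $\mathsf T(V)\otimes_{\mu_c}\mathsf T(U)\cong\mathsf T(U\odot V)$, natural in $U$ and $V$.*
2. *If $\pi U$ is projective on each side, then $\mathsf T(U)$ is finitely generated projective on each side, and $J_c\mathsf T(U)=\mathsf T(U)J_b$.*

*Proof.* (1) For $Y\in\mathcal B(c)$ consider
$$\mathrm{Hom}(N_c,Y)\otimes_{\mu_c}\mathsf T(U)\to\mathrm{Hom}(N_b,U\odot Y),\qquad\psi\otimes\varphi\mapsto(U\odot\psi)\varphi .$$
This map is natural in $U$ and $Y$. It is bijective for $Y=N_c$, hence for all $Y\in\mathrm{add}(N_c)$. Take $Y=V\odot N_b$.

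(2) For $X\in\mathrm{add}(N_b)$, the right $\mu_b$-module $\mathrm{Hom}(N_b,X)$ is finitely generated projective, and the kernel of $\pi^1$ on it is $\mathrm{Hom}(N_b,X)J_b$. Both claims reduce to the case $X=N_b$. Apply this to $X=U\odot N_c$.

It remains to show that $\mathsf T(U)$ is projective on the left, and that the kernel of $\pi^1$ on it is also $J_c\mathsf T(U)$. These properties pass to sums and summands in $U$. By (b) and Lemma 2.1(3), we may replace $U$ by a biset $G\times_QH$, where $Q$ is a $p$-group embedded in $G$ and $H$. By (c), this biset has left adjoint $H\times_QG$. So
$$\mathsf T(U)\cong\mathrm{Hom}(Y,N_c),\qquad Y=(H\times_QG)\odot N_b,$$
as left $\mu_c$-modules. This isomorphism identifies the kernels of $\pi^1$, since $\pi^1$ preserves the adjunction. The object $Y$ is $p$-local, and its summands outside $\mathcal B(c)$ contribute nothing. Both claims thus reduce to the case $Y=N_c$, where they are clear. ∎

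*Proof of Theorem B.* A splendid Rickard complex $C$ and its dual $D$ are mutually inverse complexes over $\overline{\mathbf B}$. Lift them by Theorem 3.1, and put $T=\mathsf T(\widetilde C)$ and $T'=\mathsf T(\widetilde D)$. The isomorphisms of Lemma 4.1(1), multiplied by $(-1)^{ij}$ in bidegree $(i,j)$, give
$$T'\otimes_{\mu_c}T\cong\mathsf T(\widetilde C\odot\widetilde D)\simeq\mathsf T(1_b)\cong\mu_b .$$
Symmetrically $T\otimes_{\mu_b}T'\simeq\mu_c$. Together with Lemma 4.1(2), this proves (1) and the equalities in (2). These equalities give
$$(T/TJ_b)\otimes_{\mu_b/J_b}(T'/J_bT')\cong(T\otimes_{\mu_b}T')\otimes_{\mu_c}\mu_c/J_c\simeq\mu_c/J_c,$$
and symmetrically. They also show that the reduced terms are projective on each side. This proves (2). If $C$ is concentrated in degree zero, so are $T$ and $T'$, which proves (3).

For (4), call $X\in\mathcal B(b)$ *negligible* if $\pi X$ is projective. By Lemma 2.1, this means that $X$ is a summand of a free $G$-set. Let $\underline{\mathcal B}(b)$ be the quotient of $\mathcal B(b)$ by the morphisms factoring through negligible objects. Then $\mathrm{Mack}_0(G,b)$ is the category of $\mathcal O$-linear contravariant functors on $\underline{\mathcal B}(b)$.

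Lift the two bimodules of the stable equivalence to $U\in\mathbf B(b,c)$ and $V\in\mathbf B(c,b)$. The bimodules are left projective, so $U\odot-$ and $V\odot-$ preserve negligible objects. By Lemma 2.1, $U\odot V\cong1_b\oplus W$, where $\pi W$ is a projective bimodule. Then $W\odot X$ is negligible for every $X$. The same holds for $V\odot U$. So $U$ and $V$ induce inverse equivalences between $\underline{\mathcal B}(c)$ and $\underline{\mathcal B}(b)$. ∎

*Proof of Corollary C.* Apply Theorem B. The splendid Rickard equivalences needed for (1) and (2) are given by [Ro] for cyclic defect groups, by [CEKL] and [Ri] for Klein four defect groups, and by [CR, §7] for symmetric groups. In (3), the blocks are splendidly Morita equivalent by [LR, Corollary 1.2]. ∎

## 5. Proof of Theorem A

We use the standard fact [L2, §6.4] that multiplication
$$kGi\otimes_{kP}ikG\longrightarrow kGb\tag{5.1}$$
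is a split surjection of bimodules. Multiplying by $i$ on both sides shows that $A\otimes_{kP}A\to A$ has an $A$-$A$-bimodule section.

### 5.1. Existence and uniqueness

Work in the monoidal category $(\mathbf S(P,P),\odot)$, suppressing its associators and unitors. All its objects are $p$-local. It contains $\Omega$, because $A$ is projective over $kP$ on each side.

Let $m:\Omega\odot\Omega\to\Omega$ be any lift of the multiplication of $A$. Let $s:P\to\Omega\odot\Omega$ lift the composite of $kP\to A$ with the section. Modulo $I$ we have
$$m(m\odot1)\equiv m(1\odot m),\qquad m(ms\odot1)\equiv1,\qquad(m\odot1)(1\odot s)\equiv(1\odot m)(s\odot1).$$
For $f:\Omega^{\odot r}\to\Omega$ define
$$\delta f=m(1\odot f)+\sum_{j=1}^r(-1)^jf(1^{\odot(j-1)}\odot m\odot1^{\odot(r-j)})+(-1)^{r+1}m(f\odot1),$$
$$\sigma f=m(1\odot f)(s\odot1^{\odot(r-1)}).$$
Both operations preserve $I^n$. We claim that, for $r\ge2$ and $f\in I^n$,
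$$\delta\sigma f+\sigma\delta f\equiv f\pmod{I^{n+1}}.\tag{5.2}$$
Every term contains $f$, so by (2.2) the three congruences above may be used as equalities. Number the terms of $\delta$ starting from zero.

- Term $0$ of $\sigma\delta f$ is $m(1\odot m)(s\odot1)f\equiv m(ms\odot 1)f\equiv f$.
- Term $0$ of $\delta\sigma f$ is congruent to $m(1\odot f)\big(((m\odot1)(1\odot s))\odot1^{\odot(r-1)}\big)$. By the third congruence it cancels term $1$ of $\sigma\delta f$.
- For $1\le j\le r-1$, term $j$ of $\delta\sigma f$ cancels term $j+1$ of $\sigma\delta f$, by the interchange law.
- The two last terms cancel by associativity modulo $I$.

This proves (5.2).

Let $a(m)=m(m\odot1)-m(1\odot m)$. Then $\delta a(m)=0$, because each of the five bracketings of four factors occurs twice, with opposite signs. Expansion also shows that, for $h\in I^n$ and $n\geq1$,
$$a(m+h)\equiv a(m)-\delta h\pmod{I^{n+1}}.$$
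So if $a(m)\in I^n$, then $a(m+\sigma a(m))\in I^{n+1}$ by (5.2). Starting from any lift $m_1$, the sequence
$$m_{n+1}=m_n+m_n\big(1\odot a(m_n)\big)(s\odot1\odot1)\tag{5.3}$$
therefore converges to a Burnside multiplication. If $\mathcal O=k$, it is eventually constant.

Now let $m,m'$ be Burnside multiplications with $f=m'-m\in I^n$ and $n\ge1$. The formula for $a(m+f)$ gives $\delta f\in I^{n+1}$. By (5.2), $f\equiv\delta h$ modulo $I^{n+1}$, where $h=\sigma f$. For $g=1+h$ we obtain
$$g\,m'\,(g\odot g)^{-1}\equiv m+f-\delta h\equiv m\pmod{I^{n+1}}.$$
Repeating this and passing to the limit gives an automorphism $g\equiv1\pmod I$ with $gm'=m(g\odot g)$. This proves (1).

The map $\varphi\mapsto(g\odot N)\varphi$ is then an isomorphism between the algebras $\widetilde E(A)$ defined by $m'$ and $m$. So it suffices to prove (2) and (3) for one Burnside multiplication.

### 5.2. The multiplication coming from the group

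By (c), $L_0={}_GG_P$ is left adjoint to $R_0={}_PG_G$. Both bisets are $p$-local. Lift right multiplication by $i$ to an idempotent $e$ of $L_0$. Its mate under the adjunction is an idempotent $e^\vee$ of $R_0$, which linearises to left multiplication by $i$.

Let $L$ and $R$ be the images of $e$ and $e^\vee$. Then $L$ is left adjoint to $R$, with counit $\varepsilon$ the restriction of the original counit. We have $\pi L=kGi$ and $\pi R=ikG$, and $\pi\varepsilon$ is multiplication.

Thus $R\odot L$ is a monoid, and its multiplication $R\odot\varepsilon\odot L$ linearises to that of $A$. By Lemma 2.1, the isomorphism $\pi(R\odot L)\cong A=k\Omega$ lifts to an isomorphism $R\odot L\cong\Omega$. This gives a Burnside multiplication on $\Omega$. The adjunction gives a bijection
$$\widetilde E(A)\cong\mathrm{Hom}(N,R\odot L\odot N)\longrightarrow\mathrm{End}(L\odot N),\qquad
\varphi\mapsto(\varepsilon\odot L\odot N)(L\odot\varphi).$$
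It is multiplicative by naturality of $\varepsilon$. In particular $\widetilde E(A)$ is unital.

Let $M$ be a $p$-permutation $kGb$-module. By (5.1), $M$ is a summand of $kGi\otimes_{kP}iM$. The $kP$-module $iM$ is a summand of the restriction of $M$, so it lies in $\mathrm{add}(kN)$. Hence $M\in\mathrm{add}(\pi(L\odot N))$. Lemma 2.1 now gives $\mathrm{add}(L\odot N)=\mathcal B(b)$, and (2) follows from (2.1).

Finally, $\pi^1e$ is right multiplication by an idempotent $\hat\imath\in(\mathcal OG)^P$ lifting $i$. This is a source idempotent of $\mathcal OGb$; put $\hat A=\hat\imath\,\mathcal OG\,\hat\imath$. For $N_b=L\odot N$, fullness of $\pi^1$ gives
$$\mu_b/J_b=\mathrm{End}_{\mathcal OG}(\mathcal OG\hat\imath\otimes_{\mathcal OP}\mathcal ON)\cong\mathrm{End}_{\hat A}(\hat A\otimes_{\mathcal OP}\mathcal ON)=E,$$
where we use the Morita equivalence between $\mathcal OGb$ and $\hat A$. This proves (3). ∎

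## 6. Proof of Theorem D

**The blocks.** Let $D=\langle x\rangle$ have order $p^2$, and put $Z=\langle x^p\rangle$ and $\Lambda=\mathcal OD$. Choose a prime $q\equiv-1\pmod{p^2}$, and let $F$ be extraspecial of order $q^3$ and exponent $q$. Embed $D$ in a cyclic subgroup of order $q+1$ of $\mathrm{SL}_2(q)\le\mathrm{Aut}(F)$. Then $D$ centralises $Z(F)$ and acts freely on the nontrivial elements of $F/Z(F)$. Put
$$G_1=F\rtimes D,\qquad G_2=(F\times F)\rtimes D,$$
where $x$ acts on $F\times F$ as $(x,x^p)$.

Write $G=K\rtimes D$ for either group $G_j$. Let $b=b_j$ be the idempotent of a linear character of $Z(K)$ that is nontrivial on each factor $Z(F)$. Then $\mathcal OKb=\mathrm{End}_{\mathcal O}(W)$, with $W$ of rank prime to $p$. The action of $D$ on this algebra is induced by a homomorphism $\rho:D\to(\mathcal OKb)^\times$. It is unique, both over $\mathcal O$ and over $k$, since neither ring has nontrivial $p$-th roots of unity.

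The map $x\mapsto\rho(x)^{-1}x$ gives $\mathcal OGb\cong\mathcal OKb\otimes\Lambda$. So $b$ is a block with defect group $D$, and $M\mapsto W\otimes M$ is a Morita equivalence from $\Lambda$ to $\mathcal OGb$. The same applies to $N_G(Q)/Q=C_K(Q)\rtimes D/Q$ for $Q\le D$. We may therefore regard each $\pi^Q$ on $\mathcal B(b)$ as taking values in $\Lambda$-modules. Its reduction modulo $p$ is the Brauer construction of $\pi^1$ at $Q$. By uniqueness of $\rho$, the Brauer construction is $\Lambda$-linear.

**The indecomposable objects.** We use Broué's parametrisation [Br]: the summands with vertex $Q$ of a $p$-permutation module correspond, with multiplicities, to the projective indecomposable summands of its Brauer construction at $Q$. It shows that $\mathcal B(b)$ has exactly three indecomposables $X_0,X_1,X_2$, with vertices $1,Z,D$. It also shows that $\pi^ZX_1$, $\pi^ZX_2$ and $\pi^DX_2$ are indecomposable.

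Write $\Phi_n$ for the $n$-th cyclotomic polynomial evaluated at $x$. Put $h=\Phi_{p^2}$, and
$$(f,g)=(\Phi_1,\Phi_p)\ \text{ for }G_1,\qquad(f,g)=(\Phi_p,\Phi_1)\ \text{ for }G_2 .$$
We claim that the marks are as follows.

| | $X_0$ | $X_1$ | $X_2$ |
|---|---|---|---|
| $\pi^1$ | $\Lambda$ | $\Lambda/(h)$ | $\Lambda/(gh)$ |
| $\pi^Z$ | $0$ | $\Lambda/(fg)$ | $\Lambda/(f)$ |
| $\pi^D$ | $0$ | $0$ | $\mathcal O$ |

The $D$-module $W$ is endopermutation, since $\mathrm{End}(W)$ is a summand of $\mathcal OK$. Its character is integer valued, because $\mathcal O$ is unramified. For $G_1$, each nontrivial element of $D$ has trace $1$ on $\mathcal OFb$. Its trace on $W$ is thus $\pm1$ and congruent to $q$ modulo $p$, so it is $-1$. Hence the character of $W$ at $(x,x^p)$ has signs $(-,-)$ for $G_1$ and $(+,-)$ for $G_2$.

By Dade's classification [Da], the indecomposable endopermutation $\Lambda$-lattices with vertex $D$ are
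$$\Lambda/(\Phi_1),\quad\Lambda/(\Phi_p),\quad\Lambda/(\Phi_ph),\quad\Lambda/(\Phi_1h).$$
They are self-dual, with respective signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$. Let $M$ be the one that is a summand of $W$. Then $W\otimes M$ is a permutation $D$-module with a trivial summand. So $M=\pi^1X_2$, and $M$ has the same signs as $W$. This gives $\pi^1X_2=\Lambda/(gh)$.

The same argument over $Z$, followed by induction to $D$, gives $\pi^1X_1=\Lambda/(h)$. Applied to $N_G(Z)/Z$, where $C_K(Z)$ is $Z(F)$ or $Z(F)\times F$, it gives $\pi^ZX_2=\Lambda/(f)$. The diagonal entries are the projective indecomposables. This proves the claim.

**The morphisms.** The Burnside ring of $Z$ over $\mathcal O$ is $\{(u,v)\in\mathcal O^2:u\equiv v\bmod p\}$. Apply this orbit by orbit and pass to summands. We find that, if $X$ or $Y$ has vertex contained in $Z$, then $\mathrm{Hom}(X,Y)$ consists of the pairs
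$$(\alpha^1,\alpha^Z)\in\mathrm{Hom}(\pi^1X,\pi^1Y)\times\mathrm{Hom}(\pi^ZX,\pi^ZY),\qquad\mathrm{Br}_Z(\alpha^1)=\alpha^Z\bmod p .$$
Both projections are surjective. These Hom modules are thus $\Lambda$-modules.

Since $h\equiv p\pmod{fg}$, we have $(h,fg)=(p,fg)$ and $(h,f)=(p,f)$. The table now gives the following, with the same result when source and target are exchanged:
$$\begin{gathered}\mathrm{End}(X_0)=\mathrm{End}(X_1)=\Lambda,\qquad\mathrm{Hom}(X_0,X_1)\cong\Lambda/(h),\\
\mathrm{Hom}(X_0,X_2)\cong\Lambda/(gh),\qquad\mathrm{Hom}(X_1,X_2)\cong\Lambda/(fh).\end{gathered}\tag{6.1}$$

Let $\alpha:X_0\to X_2$ and $\alpha':X_2\to X_0$ be the generators given under $\pi^1$ by projection and by multiplication by $f$. Choose generators $\beta:X_1\to X_2$ and $\beta':X_2\to X_1$. Under $(\pi^1,\pi^Z)$, both $\beta'\beta$ and $\beta\beta'$ become $(gu,gv)$ for some units $u,v\in\Lambda$.

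The congruence for $\beta'\beta$ says that $gu=gv$ in $k[x]/(fg)$. So $u\equiv v$ modulo $(p,f)=(h,f)$. Hence some unit of $\Lambda$ is congruent to $u$ modulo $h$ and to $v$ modulo $f$. After dividing $\beta$ by this unit, we have, under $(\pi^1,\pi^Z)$,
$$\alpha'\alpha=f,\qquad\alpha\alpha'=f,\qquad\beta'\beta=g,\qquad\beta\beta'=g.\tag{6.2}$$
The table also shows that $\beta'\alpha$ and $\alpha'\beta$ generate the two Hom modules between $X_0$ and $X_1$.

An endomorphism of $X_2$ is killed by $\pi^D$ exactly when it factors through $\mathrm{add}(X_0\oplus X_1)$. Indeed, the transitive spans with stabiliser conjugate to $D$ have linearly independent $D$-marks, and the other spans factor through orbits with smaller stabilisers. The ring $\Lambda$ acts faithfully on $\pi^1X_2\oplus\pi^ZX_2$. So (6.2) identifies this ideal of $\mathrm{End}(X_2)$ with the ideal $(f,g)$ of $\Lambda$, and
$$\mathrm{End}(X_2)=\mathcal O\cdot\mathrm{id}\oplus(f,g).\tag{6.3}$$
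The ideal $(f,g)$ acts on the other Hom modules through their $\Lambda$-module structure.

**Conclusion.** The modules (6.1) and (6.3), their stated generators, and the relations (6.2) determine the $\mathcal O$-algebra $\mathrm{End}(X_0\oplus X_1\oplus X_2)$. This description is unchanged by the exchange
$$(X_0,f,\alpha,\alpha')\longleftrightarrow(X_1,g,\beta,\beta').$$
The descriptions for $G_1$ and $G_2$ differ only by exchanging $f$ and $g$. So the two algebras are isomorphic, and $\mathrm{Mack}(G_1,b_1)\simeq\mathrm{Mack}(G_2,b_2)$ by (2.1).

By the first row of the table, the indecomposable $p$-permutation modules over $k$ have composition lengths
$$p^2,\ p^2-p,\ p^2-1\quad\text{for }b_1,\qquad p^2,\ p^2-p,\ p^2-p+1\quad\text{for }b_2 .$$
These lists differ because $p>2$. So no Morita equivalence between the blocks, over $k$ or over $\mathcal O$, preserves $p$-permutation modules. By [LR, Theorem 1.1], the categories of cohomological Mackey functors are not equivalent. ∎
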